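\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quess}[thm]{Questions}

\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\gar}{\mathbb{G}_{a(r)}}
\newcommand{\gao}{\mathbb{G}_{a(1)}}
\newcommand{\ers}{\mathcal{E}_{r,s}}
\newcommand{\zz}{\mathbb{Z}/p}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\mathrm{id}}

\title[Detecting projectivity and nilpotence]{Detecting projectivity and
nilpotence with the Bockstein alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and $G$ a finite group scheme
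over $k$. Rational $G$-modules are the same as modules over the finite
dimensional Hopf algebra $k[G]^*$, and we allow them to have any dimension.
The theory of support varieties for $G$ begins with two questions.

\begin{quess}\leavevmode
\begin{itemize}
\item[(a)] On which subgroup schemes must a $G$-module be tested in order to
know that it is projective?
\item[(b)] On which subgroup schemes must a cohomology class, with
coefficients in a $G$-algebra, be tested in order to know that it is
nilpotent?
\end{itemize}
\end{quess}

\noindent
C.~Bendel \cite[Theorems 6.1 and 8.1]{Bend2} answered both when the identity
component $G_0$ is unipotent: it is enough to use, over all extension fields
of $k$, the subgroup schemes of the following kind.

\begin{defn}
A group scheme is {\em elementary} if it is isomorphic to
$\ers=\gar\times(\zz)^s$ for some $r,s\geq0$. Here $\gar$ is the kernel of
$t\mapsto t^{p^r}$ on the additive group $\ga$.
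\end{defn}

\noindent
This paper gives a short proof of Bendel's two theorems, which appear below
as Theorems \ref{proj} and \ref{nilp}. His assumption for (a) that the points
of $G$ are $k$-rational is not needed.

For finite groups the answer to (a) is due to L.~Chouinard \cite{Ch}, and
the answer to (b) to D.~Quillen \cite{Q} and J.~Carlson \cite{Ca1} (see also
\cite{QV}). The infinitesimal unipotent case is treated in \cite{SFB} and
\cite{Bend1}. The proof in \cite{Bend2} uses J.-P.~Serre's theorem \cite{Se}
that a product of Bocksteins vanishes in the cohomology of any $p$-group
which is not elementary abelian. It also uses an infinitesimal analogue from
\cite{SFB}, and a common generalization obtained by computing with higher
Steenrod operations. There follows a division into four cases, made once for
each theorem. D.~Benson, S.~Iyengar, H.~Krause, and J.~Pevtsova follow the
same route in their work on supergroup schemes \cite{BIKP2}. The hypothesis
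on $G_0$, which we keep, was removed for (b) by A.~Suslin \cite{Su}, and his
theorem is an input to the general solution of (a) in \cite{BIKP1}. For
finite groups Serre's theorem has other proofs, for example by the Evens norm
\cite{OS}, but all the proofs of Bendel's theorems that we know of depend on
higher Steenrod operations.

The argument here uses neither those operations, nor any form of Serre's
theorem, nor the Quillen--Venkov lemma. It does not assume the results for
finite groups or for infinitesimal group schemes, and it is the same for all
primes. The only cohomology operations needed are the Frobenius $F$ and the
Bockstein $\beta$, both defined directly on cochains.

The idea is already visible for the group of unitriangular $3\times3$
matrices over $\mathbb{F}_p$. Its two degree one generators satisfy
$y_1y_2=0$, and hence $\beta y_1\cdot y_2=\beta y_2\cdot y_1$. Suppose that
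$M$ is a non-projective module which is projective on all proper subgroups.
Then $\beta y_1$ acts invertibly on $\Ext^{>0}(M,M)$. After extending the
field and tensoring $M$ with a module of dimension $p$, we can arrange that
$\beta y_2$ acts as $c\,\beta y_1$ for a scalar $c$. Cancelling $\beta y_1$,
we find that $y_2-cy_1$ vanishes in $\Ext^1(M,M)$. But a degree one class
can vanish there only if $M$ is projective relative to its kernel (Lemma
\ref{degree-one}), which is a contradiction.

This cancellation is, as far as we know, new. Several other ingredients are
borrowed, and are reproved here. Comparing $G$ with an elementary quotient
and applying $\beta$ to a relation of degree two are the opening steps in
\cite{Se}, \cite{SFB}, and \cite{Bend2}. The periodicity in Lemma
\ref{module}(a) extends that of \cite{Ch}. Lemma \ref{module}(b) is an
explicit relative of Carlson's theorem \cite{Ca2} that, for odd $p$, a class
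$\zeta$ of even degree annihilates the cohomology of his module $L_\zeta$
(see \cite{Ya} for $p=2$). Lemma \ref{pencil} is a form of
\cite[Lemma 4.1]{BCR}. The passage from projectivity to nilpotence is the
telescope argument of stable homotopy theory (cf.~\cite[\S2.3]{BCHNP}).

Section 2 sets up $F$ and $\beta$, and Section 3 proves two lemmas about
homomorphisms $G\to\ga$. These are combined in Section 4 to give the key
result, Proposition \ref{key}. The two theorems are deduced in Sections 5
and 6.

\section{Cohomology in Low Degrees}

By a subgroup we mean a closed subgroup scheme, and the order of $G$ is
$\dim_kk[G]$. A subscript $K$ denotes extension of scalars to a field $K$.
Formulas involving elements of $G$ refer to points with values in an
arbitrary commutative $k$-algebra. We use the following basic facts about a
finite group scheme $G$ (cf.~\cite[Part I]{Jan}).

\begin{itemize}
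\item[(P1)] Projective and injective $G$-modules coincide. Projectivity is
preserved by restriction and by tensoring with any module. It is preserved
and reflected by field extension, and $H^*(G_K,M_K)=H^*(G,M)_K$.
\item[(P2)] If a $G$-module $M$ is projective over a subgroup $N$, then
$k[G/N]\otimes M\simeq\ind_N^GM$ is projective over $G$.
\item[(P3)] If $G$ is unipotent, that is, if $k$ is its only simple module,
then non-zero modules have non-zero invariants, and $H^1(G,M)\neq0$ for
every non-projective $M$. In particular $H^1(G,k)\neq0$ unless $G=1$.
\end{itemize}

The ring $H^*(G,k)$ is computed from the cochains $G^n\to\ga$, so that
$H^1(G,k)=\Hom(G,\ga)$. Raising the values of cochains to the $p$th power
gives a ring endomorphism $F$ of $H^*(G,k)$. Let $W_m$ be the ring scheme of
Witt vectors of length $m$ (cf.~\cite[Chapter III]{De}). The sequence
$$
0\to\ga\xrightarrow{\ V\ }W_2\to\ga\to0,\qquad V(a)=(0,a),
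$$
gives a short exact sequence of cochain complexes, and we let
$\beta:H^n(G,k)\to H^{n+1}(G,k)$ be its connecting map. Both $F$ and $\beta$
are natural in $G$ and in $k$. In $W_2$ one has
$(a,0)+(b,0)=(a+b,\gamma(a,b))$, where
$$
\gamma(a,b)=\frac{a^p+b^p-(a+b)^p}{p}\in\mathbb{Z}[a,b].
$$
So for $\lambda\in H^1(G,k)$ the class $\beta\lambda$ is represented by
$(g,h)\mapsto\gamma(\lambda(g),\lambda(h))$, and
$F\beta\lambda=\beta F\lambda$.

\begin{lem}\label{bock}
We have $\beta\beta=0$ and
$\beta(uv)=\beta u\cdot Fv+(-1)^{\deg u}Fu\cdot\beta v$. In particular,
$\beta(cv)=c^p\beta v$ for $c\in k$.
\end{lem}

\begin{proof}
The connecting map of $0\to W_2\to W_3\to\ga\to0$ lifts $\beta u$ to a class
with coefficients in $W_2$, so $\beta\beta u=0$. For the product formula,
lift cocycles representing $u$ and $v$ to $W_2$, apply the Leibniz rule to
the cup product of the lifts, and use the identity
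$V(a)\cdot(b_0,b_1)=V(ab_0^p)$.
\end{proof}

Call a class $u$ {\em special} if $Fu=0$ or $Fu=u$. Thus the non-zero
special classes of degree one are the homomorphisms onto $\gao$ or onto
$\zz\subset\ga$. Special classes are supplied by a standard fact of
semilinear algebra \cite[\S14]{Mu}.

\begin{itemize}
\item[(S)] Let $k$ be algebraically closed, and let $F$ be an additive
endomorphism of a finite dimensional vector space $Y$ with $F(cy)=c^pF(y)$.
Then $Y$ is the direct sum of an $F$-stable subspace on which $F$ is
nilpotent and a subspace with a basis of vectors fixed by $F$. In particular,
if $Y\neq0$, some $y\neq0$ has $Fy=0$ or $Fy=y$.
\end{itemize}

We also need the first two cohomology groups of $\ers$. They are given by
the K\"unneth formula and the classical calculations for $\zz$ and $\gar$
(cf.~\cite[I.4.27]{Jan}). Let $t$ be the coordinate on $\gar$, put
$e_i=t^{p^{i-1}}$ for $1\leq i\leq r$, and let $e_{r+1},\dots,e_{r+s}$ be the
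projections to the factors $\zz$. For every $p$, the $e_i$ form a basis of
$H^1(\ers,k)$, and the $e_ie_j$ ($i<j$) together with the $\beta e_i$ form a
basis of $H^2(\ers,k)$. Clearly
$$
Fe_i=e_{i+1}\quad(i<r),\qquad Fe_r=0,\qquad Fe_i=e_i\quad(i>r).
$$
In particular, the $Fe_j$ with $j\neq r$ are linearly independent.

\begin{lem}\label{relation}
Let $k$ be algebraically closed and $u\in H^2(\ers,k)$ be special. There are
special classes $w_j\in H^1(\ers,k)$, for $j\neq r$, such that
$$
\beta u=\sum_{j\neq r}\beta w_j\cdot Fe_j,
$$
and such that if all of them are zero, then $u=\beta\nu$ with $\nu$ special.
\end{lem}

\begin{proof}
Write $u=\sum_{i<j}a_{ij}e_ie_j+\beta\nu$ with $(a_{ij})$ an alternating
matrix, and put $w_j=\sum_ia_{ij}e_i$. The formula follows from Lemma
\ref{bock}. If $w_j=0$ for all $j\neq r$, then the alternating matrix has at
most one non-zero column, so it is zero and $u=\beta\nu$.

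It remains to see that these classes are special. If $Fu=u$, then $u=F^ru$
involves only indices greater than $r$, and its coefficients lie in
$\mathbb{F}_p$. So $F$ fixes $\nu$ and every $w_j$. If $Fu=0$, then only
basis elements involving $e_r$ occur in $u$, because $F$ sends the others to
distinct basis elements. So $\nu$ and the $w_j$ with $j\neq r$ are multiples
of $e_r$ (or zero, if $r=0$).
\end{proof}

\section{Homomorphisms to the Additive Group}

We say that $\zeta\in H^*(G,k)$ {\em kills} a $G$-module $M$ if it lies in
the kernel of the ring homomorphism
$$
H^*(G,k)\to H^*(G,\End_k(M))=\Ext_G^*(M,M).
$$
Such a class acts as zero on $\Ext_G^*(X,M)$ and kills $X\otimes M$ and
$M\otimes X$, for every $G$-module $X$. It also kills $M_K$ for every $K/k$.

A homomorphism $\lambda:G\to\ga$ makes $G$ act on the algebra $k[t]$ by
$g\cdot t=t+\lambda(g)$. Let $P_\lambda(d)$ be the submodule of polynomials
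of degree less than $d$, and put $P_\lambda=P_\lambda(p)$. If the image of
$\lambda$ has order $d$, then it is cut out of the affine line by a
polynomial of degree $d$. Restriction of functions then identifies
$P_\lambda(d)$ with the regular representation of the image:
\begin{equation}\label{regular}
P_\lambda(d)\simeq k[G/\ker\lambda].
\end{equation}

\begin{lem}\label{degree-one}
If $\lambda\in H^1(G,k)$ kills $M$, then $M$ is a direct summand of
$k[G/\ker\lambda]\otimes M$.
\end{lem}

\begin{proof}
The cocycle $g\mapsto\lambda(g)\id_M$ is a coboundary, so there is a
$\theta\in\End_k(M)$ with $g\theta g^{-1}=\theta+\lambda(g)\id_M$. Hence
$$
P_\lambda(d)\otimes M\to M,\qquad q\otimes m\mapsto q(\theta)m,
$$
is a map of $G$-modules. It is split by $m\mapsto1\otimes m$. Now apply
\eqref{regular}.
\end{proof}

\begin{lem}\label{module}
Let $\lambda\in H^1(G,k)$.
\begin{itemize}
\item[(a)] If $P_\lambda\otimes M$ is projective, then multiplication by
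$\beta\lambda$ is a bijection $\Ext_G^1(X,M)\to\Ext_G^3(X,M)$ for every
$G$-module $X$.
\item[(b)] The class $\beta\lambda$ kills $P_\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
The Artin--Hasse series $A(T)=\exp(\sum_{i\geq0}T^{p^i}/p^i)$ has
$p$-integral coefficients \cite[Chapter III]{De}. Since $p^2\geq2p$, its
definition gives
\begin{equation}\label{AH}
A(aT)A(bT)\equiv A((a+b)T)\,\bigl(1+\gamma(a,b)T^p\bigr)\pmod{T^{2p}},
\end{equation}
and we reduce this identity modulo $p$. Identify $k[T]/(T^p)$ with
$P_\lambda$ by $f(T)\mapsto f(d/dt)\,t^{p-1}$. For $g,h\in G$ write
$a=\lambda(g)$ and $b=\lambda(h)$. By Taylor's formula, $g$ acts on
$k[T]/(T^p)$ as multiplication by $A(aT)$. Call this operator $\rho(a)$.

(a) Multiplication by $T$ gives an exact sequence
$$
0\to k\xrightarrow{T^{p-1}}P_\lambda\xrightarrow{\ T\ }P_\lambda\to k\to0.
$$
To find its class, we follow $1\in H^0(G,k)$ through the two connecting maps.
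The coboundary of $1\in k[T]/(T^p)$ is $g\mapsto A(aT)-1$. This lifts to
$g\mapsto(A(aT)-1)/T$, whose coboundary is
$$
(g,h)\mapsto\frac{A(aT)A(bT)-A((a+b)T)}{T}\equiv\gamma(a,b)T^{p-1}
\pmod{T^p}.
$$
So the sequence represents $\pm\beta\lambda$. After it is tensored with $M$,
its middle terms are injective, and the two connecting maps leading from
$\Ext_G^1(X,M)$ to $\Ext_G^3(X,M)$ are bijective.

(b) In the basis $1,T,\dots,T^{2p-1}$ of $k[T]/(T^{2p})$, multiplication by
$A(aT)$ and by $T^p$ have block matrices of the form
$$
\begin{pmatrix}\rho(a)&0\\ \sigma(a)&\rho(a)\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&0\\ \id&0\end{pmatrix}.
$$
The lower left block of \eqref{AH} reads
$$
\sigma(a)\rho(b)+\rho(a)\sigma(b)=\sigma(a+b)+\gamma(a,b)\rho(a+b).
$$
In terms of $\tau(a)=\sigma(a)\rho(a)^{-1}$, this is
$$
\rho(a)\tau(b)\rho(a)^{-1}-\tau(a+b)+\tau(a)=\gamma(a,b)\,\id.
$$
Thus $\gamma(a,b)\,\id$ is a coboundary with values in $\End_k(P_\lambda)$.
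\end{proof}

\section{Critical Modules}

Call a $G$-module $M$ {\em critical} if it is not projective, but $M_K$ is
projective over every proper subgroup of $G_K$ for every field extension
$K/k$. In that case $M_K$ is critical, and each $X\otimes M$ is critical or
projective, by (P1). We show that a unipotent group scheme with a critical
module becomes elementary over some extension field. The extension fields
come from the following lemma.

\begin{lem}[cf.~{\cite[Lemma 4.1]{BCR}}]\label{pencil}
Let $k$ be algebraically closed, and let $f,h:Y\to Y'$ be linear maps with
$Y\neq0$ and $h$ bijective. There are an algebraically closed extension
$K/k$ and an element $c\in K$ such that $f-ch:Y_K\to Y'_K$ is not bijective.
\end{lem}

\begin{proof}
Make $Y$ a $k[x]$-module with $x$ acting as $h^{-1}f$. If $Y$ has non-zero
torsion, then $h^{-1}f$ has an eigenvalue $c\in k$. Otherwise let $K$ be an
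algebraic closure of $k(x)$ and $c=x\in K$. The cokernel of $h^{-1}f-c$ on
$Y_K$ is then $Y\otimes_{k[x]}K\neq0$.
\end{proof}

\begin{prop}\label{key}
If a finite unipotent group scheme $G$ over $k$ has a critical module, then
$G_K$ is elementary for some field extension $K/k$.
\end{prop}

\begin{proof}
For an algebraically closed extension $K/k$ and a critical $G_K$-module $M$,
put
$$
B(M)=\{\lambda\in H^1(G_K,K):\beta\lambda\text{ kills }M\}.
$$
By Lemma \ref{bock} this is a subspace, of dimension at most
$\dim_kH^1(G,k)$. Choose $K$ and $M$ so that its dimension is as large as
possible. Replace $k$ by $K$ and write $B=B(M)$. We make two observations.

\begin{itemize}
\item[(i)] No non-zero class in $H^1(G,k)$ kills $M$. This follows from Lemma
\ref{degree-one} and (P2), since the kernel of such a class is a proper
subgroup.
\item[(ii)] If $\phi\in H^1(G,k)$ is special and non-zero, then
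$\beta\phi:\Ext_G^1(X,M)\to\Ext_G^3(X,M)$ is bijective for all $X$, and
$\phi\notin B$. Indeed, the image of $\phi$ has order $p$, so
$P_\phi\otimes M$ is projective by \eqref{regular} and (P2), and Lemma
\ref{module}(a) applies. As $H^1(G,M)\neq0$ by (P3), the case $X=k$ shows
that $\phi\notin B$.
\end{itemize}
Since $G\neq1$, (P3) and (S) provide a non-zero special class
$\phi\in H^1(G,k)$, which we now fix.

\smallskip\noindent
{\bf STEP 1:} $H^1(G,k)=B\oplus k\phi$.

Suppose that $\lambda\notin B+k\phi$. Apply Lemma \ref{pencil} to the maps
$\beta\lambda,\beta\phi:H^1(G,M)\to H^3(G,M)$ to obtain $c\in K$, and put
$\lambda'=\lambda-c^{1/p}\phi$. Then $\beta\lambda'=\beta\lambda-c\beta\phi$
does not map $H^1(G_K,M_K)$ bijectively to $H^3(G_K,M_K)$. By Lemma
\ref{module}(a), the module $M'=P_{\lambda'}\otimes M_K$ is not projective,
so it is critical. The space $B(M')$ contains $B_K$, and it contains
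$\lambda'\notin B_K$ by Lemma \ref{module}(b). This contradicts the choice
of $M$.

\smallskip\noindent
{\bf STEP 2:} There is a surjection $\eta:G\to\ers$ inducing an isomorphism
on $H^1$.

By (ii), the kernel of $F$ on $H^1(G,k)$ meets the hyperplane $B$ trivially,
so it has dimension at most one. The nilpotent part in (S) is therefore zero
or a single Jordan block. Thus $H^1(G,k)$ has a basis
$$
\lambda,F\lambda,\dots,F^{r-1}\lambda,\ y_1,\dots,y_s
\qquad\text{with }F^r\lambda=0\text{ and }Fy_i=y_i.
$$
The homomorphism $\eta=(\lambda,y_1,\dots,y_s):G\to\ers$ pulls
$e_1,\dots,e_{r+s}$ back to this basis. In particular, the unipotent group
scheme $\ers/\eta(G)$ has no non-zero homomorphism to $\ga$, so it is trivial
by (P3). From now on we identify $H^1(\ers,k)$ with $H^1(G,k)$.

\smallskip\noindent
{\bf STEP 3:} The kernel $N$ of $\eta$ is trivial.

By Step 2, the inflation-restriction sequence gives an exact sequence
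$$
0\to H^1(N,k)^{\ers}\to H^2(\ers,k)\xrightarrow{\ \eta^*\ }H^2(G,k).
$$
Suppose that $N\neq1$. Then the first term is non-zero by (P3). The kernel of
$\eta^*$ is stable under $F$, so by (S) it contains a special class
$u\neq0$. With $w_j$ as in Lemma \ref{relation}, we get
$$
\sum_{j\neq r}\beta w_j\cdot Fe_j=\beta\eta^*(u)=0\quad\text{in }H^3(G,k).
$$
By Step 1 we can write $w_j=b_j+c_j\phi$ with $b_j\in B$ and $c_j\in k$.
Setting $\mu=\sum_{j\neq r}c_j^pFe_j$, we obtain
$$
\beta\phi\cdot\mu=-\sum_{j\neq r}\beta b_j\cdot Fe_j.
$$
The right side kills $M$. By (ii) with $X=M$, the class $\mu$ kills $M$, and
so $\mu=0$ by (i). Since the $Fe_j$ with $j\neq r$ are independent, each
$c_j$ is zero. The special classes $w_j$ therefore lie in $B$, and they
vanish by (ii). Lemma \ref{relation} now gives $u=\beta\nu$ with $\nu$
special and non-zero. But $\beta\nu=0$ in $H^2(G,k)$, so $\nu\in B$, contrary
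to (ii). Hence $N=1$ and $G\simeq\ers$.
\end{proof}

\section{The Projectivity Theorem}

To answer question (a), we apply Proposition \ref{key} to a smallest subgroup
on which a given module fails to be projective.

\begin{thm}[cf.~{\cite[Theorem 8.1]{Bend2}}]\label{proj}
Let $G$ be a finite group scheme with unipotent identity component over a
field $k$ of characteristic $p>0$. A $G$-module $M$, of any dimension, is
projective if and only if $M_K$ is projective over every elementary subgroup
of $G_K$ for every field extension $K/k$.
\end{thm}

\begin{proof}
Necessity is part of (P1). Suppose that $M$ is not projective. Among all
extensions $K/k$ and subgroups $H\subset G_K$ over which $M_K$ is not
projective, choose a pair with $H$ of least order. By (P1) we may take $K$
algebraically closed. Then $M_K$ is a critical $H$-module.

Let $S\subset H$ be the preimage of a Sylow $p$-subgroup of the finite group
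$H/H_0$. The permutation module $K[H/S]$ has dimension prime to $p$, so it
has $K$ as a direct summand. Hence $M_K$ is a summand of $K[H/S]\otimes M_K$,
and (P2) forces $S=H$. Thus $H/H_0$ is a $p$-group. As $H_0\subset(G_0)_K$ is
unipotent, so is $H$. By Proposition \ref{key}, $H_L$ is elementary for some
extension $L/K$, and by (P1) the module $M_L$ is not projective over $H_L$.
\end{proof}

\section{The Nilpotence Theorem}

Because Theorem \ref{proj} covers infinite dimensional modules, it also
answers question (b). By a $G$-algebra we mean an associative unital
$k$-algebra with a $G$-module structure for which the unit and the
multiplication are $G$-maps.

\begin{thm}[cf.~{\cite[Theorem 6.1]{Bend2}}]\label{nilp}
Let $G$ be a finite group scheme with unipotent identity component over a
field $k$ of characteristic $p>0$. Let $\Lambda$ be a $G$-algebra and
$z\in H^n(G,\Lambda)$. If the image of $z$ in $H^*(E,\Lambda_K)$ is nilpotent
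for every field extension $K/k$ and every elementary subgroup
$E\subset G_K$, then $z$ is nilpotent.
\end{thm}

\begin{proof}
If $n=0$, restrict to the trivial subgroup $\mathcal{E}_{0,0}$. For $n>0$,
choose an exact sequence
$$
0\to k\to I^0\to\dots\to I^{n-1}\to U\to0
$$
with each $I^j$ injective, and put $\Lambda_i=U^{\otimes i}\otimes\Lambda$.
Then $\bigoplus_{i\geq0}\Lambda_i$ is a graded $G$-algebra, the tensor
product of $\Lambda$ with the tensor algebra of $U$. Tensor the sequence with
$\Lambda_0,\dots,\Lambda_{i-1}$ and splice the results. For $i\geq1$,
dimension shifting then gives a surjection
$$
\Lambda_i^G=\Hom_G(k,\Lambda_i)\to H^{ni}(G,\Lambda)
$$
whose kernel consists of the maps which factor through a projective module.
Since connecting maps are compatible with cup products, these surjections
preserve products up to sign. Choose $v\in\Lambda_1^G$ mapping to $z$. Then
$z^m=0$ if and only if $v^m:k\to\Lambda_m$ factors through a projective
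module, and the same holds after field extension and restriction. Put
$$
M=\varinjlim\bigl(\Lambda_0\xrightarrow{\ \cdot v\ }\Lambda_1
\xrightarrow{\ \cdot v\ }\Lambda_2\to\cdots\bigr).
$$

Let $E\subset G_K$ be elementary. By hypothesis, some
$v^m:K\to(\Lambda_m)_K$ factors through a projective $E$-module $Q$. Each
transition map $(\Lambda_i)_K\to(\Lambda_{i+m})_K$ then factors through the
projective $E$-module $(\Lambda_i)_K\otimes Q$. So $M_K$ is a direct limit of
injective $E$-modules, and is injective because $K[E]^*$ is Noetherian. By
Theorem \ref{proj}, $M$ is projective over $G$.

The map $k\to M$ given by $1\in\Lambda_0$ therefore factors through a free
$k[G]^*$-module, and hence through a finitely generated free module $R$. Lift
$R\to M$ to some $\Lambda_i$. The composite $k\to R\to\Lambda_i$ and the map
$v^i$ become equal in $M$, so they become equal in $\Lambda_j$ for some
$j>i$. Thus $v^j$ factors through $R$, and $z^j=0$.
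\end{proof}

\end{document}
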